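\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sca}{\mathscr{A}}
\newcommand{\AZ}{\mathscr{A}_{\mathbb{Z}}}
\newcommand{\scx}{\mathscr{X}}
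\newcommand{\scc}{\mathscr{C}}
\newcommand{\pc}{\mathbf{c}}
\newcommand{\pd}{\mathbf{d}}
\newcommand{\pe}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Eigenfunctions on affine buildings]{Eigenfunctions and the Universal Spherical Module of an Affine Building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\scx$ be a locally finite regular affine building. Parkinson expressed the
radial joint eigenfunctions of the vertex set averaging operators of $\scx$ as
integrals over the boundary. We prove such a formula for all joint
eigenfunctions, with values in any commutative ring: the Poisson transform is
bijective whenever the numerator of the $c$-function is a unit. We also study the
module of finitely supported functions on the good vertices. It is free over the
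spherical Hecke ring once the parameters of $\scx$ are inverted, which proves
Lazarus's flatness conjecture for simple unramified adjoint groups. It is free
over the integral Hecke ring when the parameters are large. For
$PGSp_4(\bq_2)$, however, it is not even flat over that ring.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\scx$ be a locally finite regular affine building of irreducible type, with
coweight lattice $P$, parameters $q_0,\ldots,q_n$, set of good vertices $V_P$ and
boundary $\Om$. In \cite{p2} Parkinson determined the characters of the algebra
$\sca$ of vertex set averaging operators on $V_P$. His main result
\cite[Theorem~6.2]{p2} identifies the radial joint eigenfunctions of $\sca$, which
are given by the Macdonald spherical functions, with the integrals
$$y\mapsto\int_{\Om}z^{h(o,y;\om)}\,d\nu_o(\om),\qquad z\in\Hom(P,\bc^{\times}).$$

In this paper we treat all joint eigenfunctions, and we replace $\bc$ by an
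arbitrary commutative ring $k$. Substituting a finitely additive $k$-valued measure
for $\nu_o$ defines the \textit{Poisson transform} $\cP_z$. The numerator $\bb(z)$ of
Macdonald's $c$-function is a Laurent polynomial in $z$ with integer coefficients.
Theorem~\ref{main} shows that if $\bb(z)$ is a unit of $k$, then every joint
eigenfunction with the eigenvalue attached to $z$ is the Poisson transform of
exactly one measure. The condition is sharp: over a field whose characteristic
divides none or all of the $q_i$, the transform is neither injective nor surjective
when $\bb(z)=0$. For thick buildings and $k=\bc$ it follows that every joint
eigenfunction is a Poisson transform, apart from an explicit family of eigenvalues
in type $BC_n$ (Corollary~\ref{complex}).

The eigenspaces, including those not reached by a Poisson transform, are the duals of
the specialisations of the \textit{universal module} $M=\bz[V_P]$ over the integral
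form $\AZ$ of $\sca$. The natural statement to hope for is that $M$ is a free
$\AZ$-module. We show that this holds after inverting $q_0\cdots q_n$
(Theorem~\ref{free}), and that it holds as it stands when the $q_i$ exceed a constant
depending only on the type (Theorem~\ref{large}). In general it is false: for the
building of $PGSp_4(\bq_2)$ the module $M$ is not flat (Theorem~\ref{counter}). We do
not determine exactly which small parameters are exceptional. Except in this
example, no group is assumed to act on $\scx$.

We now compare these results with earlier work. The bijectivity of the Poisson
transform is the analogue of Helgason's conjecture for symmetric spaces. With complex
coefficients, Kato \cite{kato} proved the bijectivity criterion for $p$-adic groups,
and Mantero and Zappa obtained the integral representation on buildings of rank two
without a group; see \cite{mz} for type $\tilde A_2$. Theorem~\ref{main} covers all
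regular buildings and all coefficient rings, including those in which the $q_i$
vanish.

If $G$ is a simple unramified adjoint group over a local field $F$ of residue
characteristic $p$, and $K$ is hyperspecial, then $V_P=G/K$ and $\AZ$ is the spherical
Hecke ring. Lazarus \cite{laz} conjectured that $M$ is flat in every characteristic
$\ell\neq p$, and proved this for banal $\ell$. It was also known in rank one, for
$PGL_3$ \cite{bo}, and for $GL_n$ by Moss \cite{moss}, whose introduction surveys the
problem. Theorem~\ref{free} proves it for all such $G$. In characteristic $p$,
Gro\ss e-Kl\"onne \cite{gk} proved freeness for split groups when $F=\bq_p$ and
$p+1$ is at least the Coxeter number. Theorem~\ref{large} allows any $F$, at the cost
of a larger bound on the residue field. The introduction of \cite{gk} also asserts
freeness in rank two for all $p$; Theorem~\ref{counter} shows that this needs an
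exception (see Remark~\ref{gkrem}).

Several ideas below are borrowed. The basis in Section~\ref{local} is modelled on
Steinberg's \cite{st}, and Kohlhaase \cite{koh} proved a result of the same kind for
Iwahori invariants in characteristic $p$. The determinant in the appendix is an
integral form of Kato's cyclicity criterion \cite{kato2}. The alternating sum of
projections in Section~\ref{secfree} is due to Meyer and Solleveld \cite{ms}. In
Section~\ref{secint} the filtration by distance comes from \cite{bo,gk}, and the
general position argument is in the spirit of Abramenko's work on opposite complexes
\cite{abr} and of the cones in \cite{lmm}.

\section{Notations and Definitions}

\subsection{The Ring $\AZ$}
We follow the conventions of \cite[\S1]{p2}. Thus $R\subset E$ is the root system of
$\scx$, with simple roots $\alpha_i$ and fundamental coweights $\la_i$ for
$i\in I_0=\{1,\ldots,n\}$, and $I=I_0\cup\{0\}$. The groups $W_0$, $W$ and
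$\tilde W=W_0\ltimes P$ act on the Coxeter complex $\Sigma$, whose fundamental chamber
and sector are $C_0$ and $\cs_0$. The system $R$ is chosen so that the diagram
automorphisms induced by $\tilde W$ preserve the parameters; it is $BC_n$ exactly when
$\scx$ has type $\tilde C_n$ or $\tilde A_1$ and $q_0\ne q_n$. We use the complete
system of apartments, fix a vertex $o$ of type $0$, and put $\qq=q_0q_1\cdots q_n$.

For points $x,y$ of the geometric realisation, $d(x,y)\in\overline{\cs_0}$ is the
dominant $W_0$-conjugate of $y-x$, computed in any apartment containing both. For
$x\in V_P$ and $\la\in P^+$ the set $V_\la(x)=\{y\in V_P\mid d(x,y)=\la\}$ has $N_\la$
elements. Let $M=\bz[V_P]$ and define
$$xT_\la=\sum_{y\in V_\la(x)}y .$$
These operators commute, and $T_\la T_\mu-T_{\la+\mu}$ is an integer combination of
the $T_\nu$ with $\nu\prec\la+\mu$ \cite[Lemma~B.2 and its proof]{p2}. Their span is
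therefore the polynomial ring $\AZ=\bz[T_{\la_1},\ldots,T_{\la_n}]$. We regard a
function $V_P\to k$ as an additive map $M\to k$. The transpose of $T_\la$ is then the
operator $N_\la A_\la$ of \cite{p2}.

\subsection{The Poisson Transform}
For $\om\in\Om$ let $\cs^x(\om)$ be the sector at $x$ in the class $\om$, let
$v^x_\la(\om)$ be its vertex in $V_\la(x)$, and let
$\Om_x(y)=\{\om\mid y\in\cs^x(\om)\}$. The cocycle $h(x,y;\om)\in P$ is defined by
$v^x_\nu(\om)=v^y_{\nu-h(x,y;\om)}(\om)$ for large $\nu$. Here `large' can be taken to
depend only on $d(x,y)$ \cite[Theorem~3.6]{p2}.

Let $k$ be a commutative ring and $z\in\Hom(P,k^\times)$. The sum
$$\chi_z(T_\la)=\sum_{y\in V_\la(x)}z^{h(x,y;\om)}$$
is independent of $x$ and $\om$ \cite[Lemma~3.19]{p2}, so the cocycle relation makes
$\chi_z:\AZ\to k$ a homomorphism. Put $M_z=M\otimes_{\AZ,\chi_z}k$. Its dual
$\cE_z=\Hom_k(M_z,k)$ is the space of $k$-valued joint eigenfunctions with eigenvalue
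$\chi_z$. Let $\scc(\Om,k)$ be the module of locally constant functions, and define
$$\cF_z:M_z\to\scc(\Om,k),\qquad \cF_z(y)=z^{h(o,y;\,\cdot\,)} .$$
The dual of $\scc(\Om,k)$ consists of the finitely additive $k$-valued measures $m$ on
the clopen subsets of $\Om$. The transpose of $\cF_z$ is the Poisson transform
$$(\cP_zm)(y)=\int_\Om z^{h(o,y;\om)}\,dm(\om).$$

Let $r\in\Hom(P,\bc^\times)$ be given by $r^\la=q_{t_\la}^{1/2}$ for $\la\in P^+$. For
$k=\bc$, Parkinson's theorem says that $\chi_{ur}(T_\la)=N_\la P_\la(u)$, where $P_\la$
is the Macdonald spherical function.

Let $R_2$ be the set of indivisible roots. For $\alpha\in R_2^+$ with $2\alpha\notin R$
put
$$\bb_\alpha(z)=1-q_\alpha^{-1}r^{\alpha^\vee}z^{-\alpha^\vee}.$$
The coefficient $q_\alpha^{-1}r^{\alpha^\vee}$ is a product of parameters, and the
product is empty only if $\alpha$ is simple. For the remaining roots
$\alpha=\e_1,\ldots,\e_n$ of $BC_n$ put
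$$\bb_{\e_i}(z)=(1-q_1^{n-i}z^{-\e_i})(1+q_0q_1^{n-i}z^{-\e_i}).$$
Then $\bb=\prod_{\alpha\in R_2^+}\bb_\alpha$ lies in $\bz[P]$. The $c$-function of
\cite[(2.1) and \S5.2]{p2} is
\begin{equation}\label{cfn}
c(u)=\prod_{\alpha\in R_2^+}c_\alpha(u),\qquad
c_\alpha(u)=\frac{\bb_\alpha(ur)}{1-u^{-\alpha^\vee}} .
\end{equation}

\subsection{Pointed Chambers}
A \textit{pointed chamber} is a pair $\pc=(x,c)$, where $c$ is a chamber and $x$ is a
good vertex of $c$. Let $\rho_c:\scx\to\Sigma$ be the type preserving retraction centred
at $c$ with $\rho_c(c)=C_0$. Let $\rho_\pc$ be its composite with the element of
$\tilde W$ which stabilises $C_0$ and moves $\rho_c(x)$ to $0$. The Weyl distances are
defined by $\rho_c(d)=\delta(c,d)C_0$ and $\rho_\pc(\pd)=\delta(\pc,\pd)(0,C_0)$, with
$\delta(c,d)\in W$ and $\delta(\pc,\pd)\in\tilde W$.

The number of $\pd$ with $\delta(\pc,\pd)=w$ and $\delta(\pd,\pe)=w'$ depends only on
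$w,w'$ and $\delta(\pc,\pe)$. These numbers are the structure constants of the extended
affine Hecke algebra (see \cite{p1}). Every good vertex lies in the same number of
chambers, and the conditions $\rho_\pc(y)=\mu$ and $y'\in V_\la(y)$ are unions of
conditions on Weyl distances. So the same independence holds for counts involving these
conditions. We refer to this as \textit{regularity}.

For $y=v^x_\la(\om)$ let $\pc^x_\la(\om)$ consist of $y$ and the chamber of
$\cs^y(\om)$ containing $y$. For $\pc=(x,c)$ put
$\Om(\pc)=\{\om\mid\pc_0^x(\om)=\pc\}$.

\begin{lem}\label{shadow}
Let $\pc=(x,c)$ and $\la\in P^+$. Then $\Om(\pc)$ is the disjoint union of the
$\Om(\pd)$ with $\delta(\pc,\pd)=t_\la$, and $\pd=\pc^x_\la(\om)$ for
$\om\in\Om(\pd)$.
\end{lem}

\begin{proof}
If $\om\in\Om(\pc)$ then $\delta(\pc,\pc^x_\la(\om))=t_\la$. Conversely let
$\delta(\pc,\pd)=t_\la$, $\pd=(y,d)$ and $\om\in\Om(\pd)$. Put $\pe=\pc^y_\nu(\om)$ with
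$\nu$ large. Since $\ell(t_{\la+\nu})=\ell(t_\la)+\ell(t_\nu)$, we have
$\delta(\pc,\pe)=t_{\la+\nu}$. The vertex of $\pe$ lies in $\cs^x(\om)$, so
$\pe=\pc^x_{\la+\nu}(\om)$. As $t_{\la+\nu}$ is shortest in $W_0t_{\la+\nu}$, the chamber
$c$ is the projection of $\pe$ onto $x$, and so $\pc=\pc_0^x(\om)$. Since the lengths
add, $\pc$ and $\pe$ determine $\pd$, and so $\pd=\pc^x_\la(\om)$.
\end{proof}

\subsection{Retractions of Segments}
For $\xi\in E$ put $\hgt(\xi)=\sum_{\alpha\in R^+}\lan\xi,\alpha\ran$ and
$\|\xi\|=\sum_{\alpha\in R^+}|\lan\xi,\alpha\ran|$.

\begin{lem}\label{path}
Let $\rho$ be the retraction onto an apartment $\ca$ centred at a chamber $c$, and let
$[x,y]$ be a segment in $\scx$, parametrised by $[0,1]$.
\begin{enumerate}
\item[(i)] $\rho([x,y])$ is a polygonal path with velocities in $W_0\,d(x,y)$.
\item[(ii)] Suppose that $x\in\ca$ and that $\rho([x,y])$ is a straight segment
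$[x,y']$. Suppose also that $c$ and $y'$ lie on the same side of each wall which meets
$[x,y']$ and does not contain $y'$. Then $y=y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\rho$ is a type preserving isometry on each chamber. For (ii),
suppose that $[x,y]$ first leaves $\ca$ at $x'$. Let $\s$ be the smallest simplex
containing $x'$, and let $\s'\supseteq\s$ be the smallest simplex containing an initial
part of $[x',y]$. By hypothesis no wall through $\s$ strictly separates $\rho(\s')$ from
$c$, so $\rho(\s')$ is a face of $g=\proj_\s c$. On the star of $\s$, the map $\rho$
agrees with the retraction centred at $g$. Hence $\s'$ is itself a face of
$g\subset\ca$, a contradiction.
\end{proof}

The lemma also applies to the retraction centred at a sector of $\ca$, since on a bounded
set this agrees with the retraction centred at a chamber far out in the sector.

\section{The Local Modules}\label{local}

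For a chamber $c$ and $\mu\in P$, call $O(c,\mu)=\{v\in V_P\mid\rho_c(v)=\mu\}$ a
\textit{cell} of $c$. It has $q_w$ elements, where $wC_0$ is the chamber containing $\mu$
nearest to $C_0$. For a nonempty simplex $\s$, call $v,v'\in V_P$
\textit{$\s$-equivalent} if $\rho_c(v)=\rho_c(v')$ for all chambers $c\supseteq\s$. Let
$M_\s\subset M$ be spanned by the sums of the $\s$-classes.

Say that $c\supseteq\s$ \textit{faces} $v$ if no wall through $\rho_c(\s)$ strictly
separates $C_0$ from $\rho_c(v)$. For example, $\proj_\s d$ faces $v$ for every chamber
$d$ containing $v$.

\begin{lem}\label{class}
If $c\supseteq\s$ faces $v$, then the $\s$-class of $v$ is its cell $O(c,\rho_c(v))$.
Consequently $M_\s=\sum_{c\supseteq\s}M_c$, and $M_\s$ is an $\AZ$-submodule of $M$.
\end{lem}

\begin{proof}
Let $\s$ have cotype $J$, and let $d$ be the chamber containing $v$ nearest to $c$. Then
$\delta(c,d)$ is shortest in $W_J\delta(c,d)$. Hence
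$\rho_{c'}(v)=\delta(c',c)\rho_c(v)$ for all $c'\supseteq\s$. The same formula holds for
every vertex in the cell of $v$, which proves the first claim. The second follows, and
each $M_c$ is a submodule by regularity.
\end{proof}

\begin{prop}\label{localfree}
Each $M_\s$ is a free $\AZ$-module of finite rank. For a chamber $c$, fix $p\in C_0$ and
define $\mu_w$ by $P\cap(p+w\cs_0)=\mu_w+wP^+$. Then the sums of the cells
$O(c,\mu_w)$, $w\in W_0$, form a basis of $M_c$.
\end{prop}

\begin{proof}
Fix $c\supseteq\s$, let $J$ be the cotype of $\s$, and write $\bar\s=\rho_c(\s)$. For
$\mu\in P$ let $w(\mu)\in W_J$ be such that the walls separating $C_0$ from $w(\mu)C_0$
are exactly the walls through $\bar\s$ which strictly separate $C_0$ from $\mu$. For
$v\in O(c,\mu)$ let $c(v)$ be the chamber over $w(\mu)C_0$ in an apartment containing $c$
and $v$. It lies in the convex hull of $c$ and $v$, so it does not depend on the
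apartment, and it faces $v$. By Lemma~\ref{class}, the $\s$-classes in $O(c,\mu)$ are the
fibres of $v\mapsto c(v)$. Thus $M_\s$ has a $\bz$-basis of class sums $[c',\mu]$, where
$\mu\in P$ and $\delta(c,c')=w(\mu)$.

Choose $p$ in the open chamber opposite $C_0$ at $\bar\s$ (this chamber is $C_0$ if
$\s=c$). No $\lan p,\alpha\ran$ is an integer, so $P$ is the disjoint union of the sets
$P\cap(p+w\cs_0)=\mu_w+wP^+$, $w\in W_0$. A wall $H_{\alpha;j}$ through $\bar\s$, with
$\alpha>j$ on $C_0$, has $j-1<\lan p,\alpha\ran<j$. It therefore strictly separates $C_0$
from $\mu$ if and only if $\lan\mu-p,\alpha\ran<0$. So $w(\mu)$ is constant on each set
$\mu_w+wP^+$.

Let $\mu\in\mu_w+wP^+$, $\la\in P^+$ and $\mu'=\mu+w\la$. We claim that
\begin{equation}\label{lead}
[c',\mu]\,T_\la=[c',\mu']+(\text{terms $[c'',\nu]$ with }\|\nu-p\|<\|\mu'-p\|).
\end{equation}
Let $v\in O(c,\mu)$ and $v'\in V_\la(v)$. By Lemma~\ref{path}(i),
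$$\|\rho_c(v')-p\|\le\|\mu-p\|+\|\la\|=\|\mu'-p\|.$$
Since $\mu-p$ is regular, equality forces every velocity of $\rho_c([v,v'])$ to be
$w\la$, and then $\rho_c(v')=\mu'$.

Now fix $v'\in O(c,\mu')$ and an apartment $\ca$ containing $c$ and $v'$. The vertex $v$
of $\ca$ over $\mu$ satisfies $v'\in V_\la(v)$ and $c(v)=c(v')$. To see that no other
$v\in O(c,\mu)$ has $v'\in V_\la(v)$, we apply Lemma~\ref{path}(ii) to $[v',v]$. Suppose
that $\lan\mu,\alpha\ran<j\le\lan\mu',\alpha\ran$ with $j\in\bz$. Then
$\lan w\la,\alpha\ran>0$, so $\lan p,\alpha\ran<\lan\mu,\alpha\ran\le j-1$. The closed
chamber containing $p$ meets $\overline{C_0}$, so $\alpha<j$ on $C_0$, as required. This
proves (\ref{lead}).

Only finitely many $\nu$ have $\|\nu-p\|$ below a given bound. So by (\ref{lead}) the
elements $[c',\mu_w]T_\la$ form a $\bz$-basis of $M_\s$, and the $[c',\mu_w]$ form an
$\AZ$-basis.
\end{proof}

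\section{The Integral Formula for the Eigenfunctions}

Let $L$ be the free abelian group on symbols $[\mu]$, $\mu\in P$. For $\pc=(x,c)$ define
a bijection $\iota_\pc:L\to M_c$ by sending $[\mu]$ to the sum of the $v\in V_P$ with
$\rho_\pc(v)=\mu$. By regularity, the resulting $\AZ$-module structure on $L$ does not
depend on $\pc$, and
\begin{equation}\label{radial}
\sum_{\delta(\pc,\pd)=w}\iota_\pd(l)\in\iota_\pc(L)\qquad(l\in L,\ w\in\tilde W).
\end{equation}

Let $\om\in\Om$ and $w=\delta(\pc,\pc^x_0(\om))\in W_0$. For large $\nu$ the vertex
$y=v^x_\nu(\om)$ has $\rho_\pc(y)=w\nu$, and $h(x,v;\om)=\nu-d(v,y)$ for all $v$ in a
given finite set. By regularity again, there are maps $\phi_w:L\to\bz[P]$, independent of
$\pc$, such that
\begin{equation}\label{phi}
\cF_z(\iota_\pc l)(\om)=z^{h(o,x;\om)}\,\phi_w(l)(z).
\end{equation}
They satisfy $\phi_w(lT)(z)=\phi_w(l)(z)\chi_z(T)$ for $T\in\AZ$. By
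Proposition~\ref{localfree}, the $[\mu_w]$ form an $\AZ$-basis of $L$. Put
$$\Delta=\det\big(\phi_w([\mu_{w'}])\big)_{w,w'\in W_0}\in\bz[P].$$
The following is proved in Appendix~\ref{app}.

\begin{prop}\label{det}
$\Delta(z)=z^\gamma\,\bb(z)^{|W_0|/2}$ for some $\gamma\in P$.
\end{prop}

\begin{thm}\label{main}
Let $k$ be a commutative ring and $z\in\Hom(P,k^\times)$.
\begin{enumerate}
\item[(i)] If $\bb(z)\in k^\times$, then $\cF_z$ is bijective. Hence each $f\in\cE_z$
equals $\cP_zm$ for a unique finitely additive measure $m$.
\item[(ii)] Let $k$ be a field whose characteristic divides none or all of the $q_i$. If
$\bb(z)=0$, then $\cP_z$ is neither injective nor surjective.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $L_z=L\otimes_{\AZ,\chi_z}k$. By Proposition~\ref{det}, the map
$(\phi_w)_w:L_z\to k^{W_0}$ is bijective. By (\ref{phi}), $\cF_z$ is therefore injective
on each $\iota_\pc(L_z)\subset M_z$. Let $\theta\in L_z$ have $\phi_1(\theta)=1$ and
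$\phi_w(\theta)=0$ for $w\ne1$. For $\pc=(x,c)$ put $\theta_\pc=\iota_\pc(\theta)$ and
$$g_\pc=\cF_z(\theta_\pc)=z^{h(o,x;\,\cdot\,)}1_{\Om(\pc)}.$$
We claim that the following relations hold in $M_z$:
\begin{equation}\label{rel}
x=\sum_{c\ni x}\theta_{(x,c)},\qquad
z^\la\theta_\pc=\sum_{\delta(\pc,\pd)=t_\la}\theta_\pd\quad(\la\in P^+).
\end{equation}
By (\ref{radial}), both sides of each relation lie in a single $\iota_\pc(L_z)$. So it is
enough to check them after applying $\cF_z$. The first is then clear, and the second is
Lemma~\ref{shadow}.

Let $\mathcal D_\la=\{\pc^o_\la(\om)\mid\om\in\Om\}$. By Lemma~\ref{shadow}, the sets
$\Om(\pd)$, $\pd\in\mathcal D_\la$, partition $\Om$, and $g_\pd=z^\la1_{\Om(\pd)}$ for
these $\pd$. The spans of these $g_\pd$ form a directed system with union $\scc(\Om,k)$.
By the second relation in (\ref{rel}), the assignments $g_\pd\mapsto\theta_\pd$ are
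compatible as $\la$ varies. They define a map $\Theta:\scc(\Om,k)\to M_z$ with
$\cF_z\Theta=1$.

It remains to show that $\Theta$ is surjective. By (\ref{rel}), a vertex $x$ is a linear
combination of elements $\theta_\pd$ with $\pd=\pc^x_\la(\om)$, for any chosen
$\la\in P^+$. If $\la$ is large then $v^x_\la(\om)\in\cs^o(\om)$ for every $\om$. Each of
these $\pd$ then lies in some $\mathcal D_{\la'}$, so $x$ is in the image of $\Theta$.

(ii) We first find a nonzero measure killed by $\cP_z$. Suppose that $\qq\ne0$ in $k$.
Fix $\pc=(o,c)$ and let $\Om_w=\{\om\mid\delta(\pc,\pc^o_0(\om))=w\}$. For strongly
dominant $\nu$, the set $\Om_w$ is the disjoint union of the $\Om_o(y)$ with
$y\in O(c,w\nu)$. The measure $\nu_o$ of \cite{p2} gives these sets equal mass. Its
normalised restriction $m_w$ to $\Om_w$ thus takes values in $\bz[1/\qq]$, and can be
reduced to $k$. For large $\nu$,
$$(\cP_zm_w)(v)=|O(c,w\nu)|^{-1}\sum_{y\in O(c,w\nu)}z^{\nu-d(v,y)},$$
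so by regularity $\cP_zm_w$ is constant on the cells of $c$. Its sum over $O(c,\mu)$ is
$\phi_w([\mu])(z)$. Since $\Delta(z)=0$, some nontrivial combination $\sum a_w\phi_w$
vanishes on $L_z$. The cardinalities of the cells are invertible in $k$, so
$\cP_z(\sum a_wm_w)=0$.

Suppose instead that every $q_i$ is $0$ in $k$. Then
$\bb(z)=\prod_{i\in I_0}(1-z^{-\gamma_i})$, where $\gamma_i$ generates the intersection of
the coroot lattice $Q$ with $\mathbb R\alpha_i^\vee$. So $z^{\gamma_i}=1$ for some $i$.
Let $\om\ne\om'$ be $i$-adjacent in the building at infinity. For $j\ne i$, the function
$y\mapsto\lan h(o,y;\om),\la_j\ran$ is proportional to the Busemann function of a vertex
common to $\om$ and $\om'$. Also $h(o,y;\om)\in d(o,y)+Q$. Hence
$h(o,y;\om)-h(o,y;\om')\in\bz\gamma_i$, and $\cP_z$ kills the difference of the point
masses at $\om$ and $\om'$.

In both cases $\cF_z$ is not surjective. If $\cP_z$ were surjective, then $\cF_z$ would
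be injective. Define $\tilde z^\mu=z^\mu(1+t)^{\hgt(\mu)}\in k[[t]]$. Then
$\bb(\tilde z)\ne0$, so by (i) the cokernel of $\cF_{\tilde z}$ is a torsion module. If
$\cF_{\tilde z}(a)=tg$, then the injectivity of $\cF_z$ gives $a=ta'$, and so
$g=\cF_{\tilde z}(a')$. Thus the cokernel is also torsion free, hence zero. Reducing
modulo $t$ shows that $\cF_z$ is surjective, a contradiction.
\end{proof}

\begin{rem}
The proof of (i) gives the inverse of $\cP_z$. The measure attached to $f$ has
$m(\Om(\pd))=z^{-\la}f(\theta_\pd)$ for $\pd\in\mathcal D_\la$, and this involves only the
values of $f$ within a fixed distance of $\pd$. The hypothesis on $k$ in (ii) is automatic
in characteristic $0$, and for Bruhat-Tits buildings over local fields.
\end{rem}

Every complex character of $\sca$ is $\chi_{ur}$ for some $u$, which is unique up to $W_0$
\cite[Proposition~2.1]{p2}. When $R=BC_n$, write $t_i=u^{\e_i}$ and $b=\sqrt{q_n/q_0}$.

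\begin{cor}\label{complex}
Let $\scx$ be thick and $u\in\Hom(P,\bc^\times)$. Then $\cP_{u'r}$ is a bijection onto
$\cE_{ur}$ for some $u'\in W_0u$, with one exception. If $R=BC_n$, $q_0=q_1q_n$, and at
least two of the $t_i$ lie in $\{-b,-b^{-1}\}$, then no $\cP_{u'r}$ is surjective.
\end{cor}

\begin{proof}
By (\ref{cfn}), $\bb(ur)=0$ exactly when $u^{\alpha^\vee}=q_\alpha^{-1}$ for some
$\alpha\in R_2^+$ with $2\alpha\notin R$, or when $R=BC_n$ and some $t_i$ equals
$(q_0q_n)^{-1/2}$ or $-b^{-1}$. Conjugate $u$ so that $|u^{\alpha^\vee}|\ge1$ for all
$\alpha\in R^+$. Then $\bb(ur)\ne0$ unless $R=BC_n$ and $b<1$.

In that case replace each $t_i$ equal to $-b^{-1}$ by $-b$, and move these coordinates to
the end. For $n\ge2$, Higman's inequality $q_0\le q_1^2$ gives $b>q_1^{-1}$ (see
\cite[Lemma~5.6]{p2}). So the only equation that can still hold is $t_it_j=q_1^{-1}$ with
$t_i=t_j=-b$ and $i\neq j$, and this requires $q_0=q_1q_n$. Conversely, in the exceptional
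situation every conjugate of $u$ has a coordinate $-b^{-1}$ or two coordinates $-b$. Now
apply Theorem~\ref{main}.
\end{proof}

\section{Freeness of the Universal Module}\label{secfree}

\begin{thm}\label{free}
If $\qq$ is invertible in the commutative ring $k$, then $M\otimes k$ is a free module over
$\AZ\otimes k$.
\end{thm}

\begin{proof}
It suffices to take $k=\bz[1/\qq]$, and we extend scalars to $k$ throughout. By
Lemma~\ref{class} the cardinality of each $\s$-class is a unit. So averaging over
$\s$-classes defines a projection $e_\s:M\to M_\s$. It is orthogonal for the bilinear form
in which the vertices are orthonormal. The ring $\AZ$ preserves $M_\s$ and is closed under
transposition, so $e_\s$ is $\AZ$-linear.

Put $|\xi|=\max_{\alpha\in R}\lan\xi,\alpha\ran$, and for an integer $m\ge1$ let $Y$ be the
set of points $y$ with $|d(o,y)|\le m$. Let $y$ lie in an apartment $\ca$, and let
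$\rho_{\ca,c}$ be the retraction onto $\ca$ centred at $c$. By Lemma~\ref{path}(i) we have
$|y-\rho_{\ca,c}(o)|\le|d(o,y)|$, with equality if $y\in c$. Hence $Y\cap\ca$ is an
intersection of half-apartments. So $Y$ is a finite subcomplex, and it contains
$\proj_\s c$ whenever it contains $\s$ and $c$. Define
$$E_Y=\sum_{\emptyset\ne\s\subset Y}(-1)^{\dim\s}e_\s .$$

We claim that $E_Yv=v$ for each good vertex $v$ of a chamber $c_0\subset Y$. Group the
simplices $\s\subset Y$ according to $c=\proj_\s c_0$. By Lemma~\ref{class},
$e_\s v=e_cv$. For a given $c\ne c_0$ in $Y$, the simplices in its group are the faces of
$c$ whose cotype is contained in
$$\{i\in I\mid\ell(s_i\delta(c,c_0))>\ell(\delta(c,c_0))\}.$$
This set is proper since $c\ne c_0$, and nonempty since $W$ is infinite. So the signs in
the group sum to $0$. The group of $c_0$ consists of all its nonempty faces. Their signs
sum to $1$, and $e_{c_0}v=v$. This proves the claim.

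By Proposition~\ref{localfree}, $E_Y$ factors through a free module of finite rank. By the
claim, it fixes any given finitely generated submodule once $m$ is large. Enumerate $V_P$,
put $E_0=0$, and choose successively maps $E_j$ of this kind which fix the first $j$
vertices and the image of $E_{j-1}$. Factor $E_j$ as
$M\xrightarrow{a_j}F_j\xrightarrow{b_j}M$ with $F_j$ free. Then
$$f\mapsto\big(a_j(f-E_{j-1}f)\big)_{j\geq1}$$
maps $M$ into $\bigoplus_jF_j$. Its composite with $\sum_jb_j$ is
$\sum_j(E_j-E_{j-1})=1$, so $M$ is projective.

Finally, projective modules over $\bz[1/\qq][T_{\la_1},\ldots,T_{\la_n}]$ are free. This is
the Quillen-Suslin theorem \cite{quillen} for finitely generated modules, and Bass's
theorem \cite{bass} for the others.
\end{proof}

\section{Freeness over the Integers}\label{secint}

\subsection{Large Parameters}

\begin{thm}\label{large}
There is a constant $q_R$, depending only on $R$, such that $M$ is a free $\AZ$-module
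whenever $q_i\ge q_R$ for all $i\in I$.
\end{thm}

We first set up the geometry. Fix $\nu\in P^+$ and $x\in V_\nu(o)$. For $J\subseteq I_0$
put $\la_J=\sum_{j\in J}\la_j$. A simplex $\xi$ of type $J$ in the building at infinity is
determined by the vertices $v^x_{m\la_J}(\xi)$, $m\geq0$. This gives the set of such
simplices a profinite topology. Let $\bar\xi$ be the germ of $\xi$ at $x$, which is a
simplex in the link of $x$. Each chamber of the link containing $\bar\xi$ is the germ of
some $\om\supseteq\xi$.

Call a chamber $d$ containing $x$ \textit{admissible} if $\delta(\pc,(x,d))=t_\nu$ for some
pointed chamber $\pc$ based at $o$. By Lemma~\ref{shadow}, $\om\in\Om_o(x)$ if and only if
$\bar\om$ is admissible. Let $Z_J$ be the clopen set of type $J$ faces of elements of
$\Om_o(x)$.

\begin{lem}\label{generic}
Let $d_1,\ldots,d_m$ be admissible, and suppose that
$q=\min_iq_i>m|W_0|(1+\ell(w_0))$. Then there is a chamber $e$ of the link of $x$ such
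that, for every $j$, the chamber $e$ is opposite $d_j$ and all chambers of the apartment
spanned by $d_j$ and $e$ are admissible.
\end{lem}

\begin{proof}
In the link, each panel of an admissible chamber contains at most one inadmissible chamber.
Indeed, if $\lan\nu,\alpha_i\ran>0$ then $t_\nu s_i<t_\nu$, so all but one of the chambers
in the $i$-panel are at distance $t_\nu$ from $\pc$. If $\lan\nu,\alpha_i\ran=0$ then
$t_\nu s_i=s_it_\nu>t_\nu$, and all of them are admissible.

Choose $e$ uniformly at random. It fails to be opposite $d_j$ with probability at most
$|W_0|/q$. Given that it is opposite, the chamber of the apartment at distance $w$ from
$d_j$ is uniformly distributed among the chambers at that distance. Following a minimal
gallery shows that this chamber is inadmissible with probability at most $\ell(w)/q$. The
sum of all these probabilities is less than $1$.
\end{proof}

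\begin{lem}\label{exact}
If all $q_i$ exceed a constant depending only on $R$, then for every $K\subseteq I_0$ and
every ring $k$, the cochain complex $\bigoplus_{J\supseteq K}\scc(Z_J,k)$ of locally
constant functions is exact in degrees $|J|<n$.
\end{lem}

\begin{proof}
We use chains on simplices whose type contains $K$, graded by the size of the type. The
boundary $\partial$ omits only vertices whose type is not in $K$.

In the Coxeter complex of $W_0$, let $D_J$ be the type $J$ face of the fundamental chamber.
For $K\subseteq J\ne I_0$, let $B_J$ consist of the simplices which contain $D_K$ and on
which $\alpha_i\le0$ for all $i\notin J$. In the link of $D_K$ this is an intersection of
at least one closed hemisphere, with independent normals, so it is contractible. It contains
$D_J$ and increases with $J$. By induction we can therefore choose chains $\gamma(D_J)$ in
$B_J$ with $\partial\gamma(D_J)+\gamma(\partial D_J)=D_J$. Let $\kappa$ bound the number of
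terms in these chains, counted with multiplicity, over all $K$ and $J$.

Let $\eta\in\Om$, and let $\xi$ have type $J$, with $\bar\xi$ contained in a chamber $d$
opposite $\bar\eta$. Choose $\om\supseteq\xi$ with germ $d$. Two sectors at $x$ with
opposite germs lie in an apartment \cite[Proposition~1.12]{par}. Identify this apartment
with $\Sigma$ so that $\cs^x(\om)=\cs_0$ and $\cs^x(\eta)=-\cs_0$, and let
$\gamma^\eta(\xi)$ be the chain at infinity corresponding to $\gamma(D_J)$. The convex hull
of $-\cs_0$ and $m\la_J$ is
$$\{y\in E\mid\lan y,\alpha\ran\le m\lan\la_J,\alpha\ran\text{ for all }\alpha\in R^+\}.$$
For large $m$ it contains any given bounded part of the cone over $B_J$. It follows that the
terms of $\gamma^\eta(\xi)$ are independent of the choices and depend continuously on $\xi$.
Their germs lie in the convex hull of $\bar\xi$ and $\bar\eta$, and depend only on these two
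germs. Moreover $\partial\gamma^\eta(\xi)+\gamma^\eta(\partial\xi)=\xi$.

We now define chains $H(\xi)$ in $\bigcup_JZ_J$, for $\xi\in Z_J$ and $j=|J|<n$, by
induction on $j$. We require that $\partial H+H\partial=1$. We also require that, on each
clopen set where $\bar\xi$ is fixed, $H(\xi)$ is a signed sum of at most $m_j$ simplices
which depend continuously on $\xi$ and have constant germs. Here $m_j$ will depend only on
$R$.

The chain $\zeta=\xi-H\partial\xi$ is a cycle with at most $1+nm_{j-1}$ terms, where
$m_{|K|-1}=0$. The germs of these terms depend only on $\bar\xi$. Choose an admissible
chamber containing each germ, apply Lemma~\ref{generic}, and choose $\eta$ with
$\bar\eta=e$. These choices can be made to depend only on $\bar\xi$. Put
$H(\xi)=\gamma^\eta(\zeta)$. Its terms lie in $\bigcup_JZ_J$ by the choice of $e$. We have
$\partial H(\xi)=\zeta$, and we may take $m_j=\kappa(1+nm_{j-1})$. This completes the
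induction, and Lemma~\ref{generic} was used only with $m$ bounded in terms of $R$.

If $f$ is a locally constant cocycle of degree less than $n$, then $f\circ H$ is locally
constant and has coboundary $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $\scc_\la$ be the group of integer valued functions on $\Om$ which depend only on
$v^o_\la(\om)$, with $\scc_\la=0$ for $\la\notin P^+$. Identify $y\in V_\la(o)$ with
$1_{\Om_o(y)}\in\scc_\la$. By \cite[Lemma~B.2 and Corollary~B.3]{p2}, $yT_{\la_i}$ is the
sum of the $y'\in V_{\la+\la_i}(o)$ with $\Om_o(y')\subset\Om_o(y)$, together with vertices
in sets $V_\mu(o)$ with $\mu\prec\la+\la_i$. So the associated graded module is
$\gr M=\bigoplus_\la\scc_\la$. It is a module over $\bz[X_1,\ldots,X_n]$, where $X_i$ acts
by the inclusions $\scc_\la\subset\scc_{\la+\la_i}$. A homogeneous basis of $\gr M$ lifts to
an $\AZ$-basis of $M$.

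Let $k$ be $\bz$ or $\bF_\ell$, and consider the \v Cech complex of $X_1,\ldots,X_n$ on
$\gr M\otimes k$ in degree $\la\in P$. Let $K=\{i\mid\lan\la,\alpha_i\ran<0\}$, and obtain
$\nu\in P^+$ from $\la$ by replacing its negative coordinates by $0$. The term indexed by
$J$ is $\varinjlim_m\scc_{\la+m\la_J}\otimes k$. It is zero unless $J\supseteq K$, and in
that case it is the direct sum, over $x\in V_\nu(o)$, of the modules $\scc(Z_J,k)$. By
Lemma~\ref{exact}, the local cohomology of $\gr M\otimes k$ at $(X_1,\ldots,X_n)$ vanishes
in degrees less than $n$.

The Koszul complex of a module is quasi-isomorphic to the Koszul complex of its \v Cech
complex. Hence the Koszul homology of $\gr M\otimes k$ vanishes in positive degrees. Taking
$k=\bF_\ell$ for all primes $\ell$ shows that $\gr M/\sum_iX_i\,\gr M$ is torsion free, and
so it is free in each degree. Taking $k=\bz$, the graded Nakayama lemma shows that a
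homogeneous basis of this quotient lifts to a basis of $\gr M$.
\end{proof}

\subsection{A Counterexample}

\begin{thm}\label{counter}
Let $\scx$ be the Bruhat-Tits building of $PGSp_4(\bq_2)$. Then $\bar M=M\otimes\bF_2$ is
not flat over $\AZ\otimes\bF_2$. In particular $M$ is not a free $\AZ$-module.
\end{thm}

\begin{proof}
Here $R=C_2$ and all $q_i=2$. We have $\la_1=\e_1$ and $\la_2=\frac12(\e_1+\e_2)$, with
$N_{\la_1}=30$ and $N_{\la_2}=15$, and the highest root is $\tilde\alpha=2\e_1$. Put
$S_1=T_{\la_1}+1$ and $S_2=T_{\la_2}$. These are symmetric operators, and
$\AZ=\bz[S_1,S_2]$. We show that the Koszul complex
\begin{equation}\label{koszul}
0\to\bar M\to\bar M^2\to\bar M
\end{equation}
of $(S_1,S_2)$ is not exact.

Let $U$ be the group generated by the positive root groups $x_\alpha(\bq_2)$, and let
$\Gamma$ be its group of $\bz_2$-points. For $\mu\in P$ let $v_\mu=\mu(2)o$. Its stabiliser
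in $U$ is $U_\mu=\prod_{\alpha>0}x_\alpha(2^{\lan\mu,\alpha\ran}\bz_2)$, and $V_P$ is the
disjoint union of the \textit{levels} $Uv_\mu$. All (co)homology below is that of abstract
groups.

\textit{Step 1.} By Shapiro's lemma,
$$D=H_1(U,\bar M)=\bigoplus_{\mu\in P}H_1(U_\mu,\bF_2).$$
The elements $\mu(2)$ act on $D$ and commute with $S_1,S_2$. They make $D$ a free
$\bF_2[P]$-module. Its rank is finite, because each $x_\alpha(2\bz_2)$ consists of squares
in $\Gamma$.

Let $g=x_{\tilde\alpha}(1)$, which is central in $U$. For a $g$-invariant element
$f\in\bar M$, write $[g,f]\in D$ for the class of the corresponding $1$-cycle. The quotient
$U(\bF_2)$ of $\Gamma$ has order $16$, and its commutator subgroup is
$\{1,x_{\e_1+\e_2}(1)x_{2\e_1}(1)\}$. So $g$ survives in its elementary abelian
abelianisation, and $[g,o]\ne0$.

We claim that $[g,o]S_i=[g,oS_i]$ is zero for $i=1,2$. Every $g$-orbit in the level $\mu$
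has length $l(\mu)=2^{\max(0,\lan\mu,\tilde\alpha\ran)}$. As $g$ is central, each such orbit
contributes $[g^{l(\mu)},v_\mu]$. Let $n(\mu)$ be the number of vertices of $oS_i$ in the
level $\mu$. For $\mu\in W_0\la_i$, the triangularity of the Macdonald spherical functions
\cite[(B.1)]{p2} gives $n(\mu)=r^{\la_i+\mu}=2^{\lan\la_i+\mu,2\e_1+\e_2\ran}$. The only
other level that occurs is $\mu=0$ for $i=1$, and $n(0)$ is found from $N_{\la_1}=30$. In
coordinates, the values for $S_1$ and then $S_2$ are
$$\begin{array}{c|ccccc}
\mu&(1,0)&(0,1)&(0,0)&(0,-1)&(-1,0)\\\hline
n(\mu)&16&8&4&2&1\\
l(\mu)&4&1&1&1&1
\end{array}$$
$$\begin{array}{c|cccc}
2\mu&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\\hline
n(\mu)&8&4&2&1\\
l(\mu)&2&2&1&1
\end{array}$$
The number $n(\mu)/l(\mu)$ of orbits is even except when $\mu=-\la_i$. In that case
$g=x_{\tilde\alpha}(\frac12)^2$ is a square in $U_\mu$, so $[g,v_\mu]=0$. This proves the
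claim.

\textit{Step 2.} Extend scalars to the fraction field of $\bF_2[P]$. Then $S_1,S_2$ are
commuting operators on a finite dimensional space, with a common null vector. Their joint
generalised null space is a nonzero direct summand, so their images do not span the whole
space. Hence there is a nonzero $\bF_2[P]$-linear map $D\to\bF_2[P]$ which kills
$DS_1+DS_2$. Its coefficients are linearly independent elements of
$D^*=H^1(U,\bF_2^{V_P})$. They are translates of one another, each is supported on finitely
many levels, and each is killed by $S_1$ and $S_2$.

Let $Y=\bigcup_{\mu\in P^+}\Gamma v_\mu$. Fix $m$ such that the vertices occurring in $oS_1$
and $oS_2$ lie in the sets $U_{-m(\la_1+\la_2)}v_\mu$, $\mu\in P$. Translating by $\mu(2)$
shows that, if $\mu$ is far from the walls of $\cs_0$ and dominant, then $vS_i$ is supported
in $Y$ for all $v\in\Gamma v_\mu$. Since $S_i$ is symmetric, multiplication by $1_Y$
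commutes with $S_i$ on functions supported on sufficiently dominant levels.

Take nine of the above classes supported on such levels, restrict them to $\Gamma$, and
multiply by $1_Y$. This gives cocycles $\beta:\Gamma\to\bar M$. Their classes remain
independent, because Shapiro's lemma identifies both $H^1(U,\bF_2^{Uv_\mu})$ and
$H^1(\Gamma,\bF_2[\Gamma v_\mu])$ with $\Hom(U_\mu,\bF_2)$. Moreover $\beta S_i$ is the
coboundary of an element $f_i\in\bar M$ supported on sufficiently dominant levels in $Y$.

\textit{Step 3.} The element $F=f_1S_2-f_2S_1$ is $\Gamma$-invariant and supported in $Y$.
Let $c$ be the chamber fixed by the standard Iwahori subgroup containing $\Gamma$. By the
Iwahori factorisation, the sets $\Gamma v_\mu$ with $\mu\in P^+$ are cells of $c$. So $F$
lies in $\bar M_c=M_c\otimes\bF_2$. By Proposition~\ref{localfree}, the quotient
$\bar M_c/(\bar M_cS_1+\bar M_cS_2)$ has dimension $8$. Hence some nontrivial combination
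$\beta$ of our nine cocycles has $F=a_1S_2-a_2S_1$ with $a_1,a_2\in\bar M_c$. The $a_i$ are
$\Gamma$-invariant, so after replacing $f_i$ by $f_i-a_i$ we may assume that $F=0$.

If (\ref{koszul}) were exact, then $f_i=fS_i$ for some $f\in\bar M$. The difference between
$\beta$ and the coboundary of $f$ would be killed by $S_1$ and $S_2$, and would therefore
vanish. This contradicts the independence of the nine classes.
\end{proof}

\begin{rem}\label{gkrem}
The introduction of \cite{gk} states that the Koszul complex is exact in semisimple rank two,
with no restriction on $p$. By Theorem~\ref{counter}, the group $PGSp_4(\bq_2)$ must be
excluded from that statement. What is special here is that the two simple root groups
generate a subgroup of index $2$ in $U(\bF_2)$. The main theorem of \cite{gk} requires
$p\ge3$ in this type and is not affected.
\end{rem}

\appendix

\section{Calculation of $\Delta$}\label{app}

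We first find $\Delta$ up to a constant, working over $\bc$ with $z=ur$. By (\ref{radial}),
the formula $\iota_\pc(B_wl)=\sum_{\delta(\pc,\pd)=w}\iota_\pd(l)$ makes $L\otimes\bc$ a left
module over the extended affine Hecke algebra. This algebra has basis $B_w$, $w\in\tilde W$.
Its relations are $B_wB_{w'}=B_{ww'}$ when the lengths add, and
$B_{s_i}^2=(q_i-1)B_{s_i}+q_i$.

We use the Bernstein presentation (see \cite[\S3]{lus} or \cite[\S4.2]{mac}). The elements
$X^\la=r^{-\la}B_{t_\la}$, $\la\in P^+$, and their inverses generate a copy of $\bc[P]$. The
products $X^\mu B_w$ with $\mu\in P$ and $w\in W_0$ form a basis of the algebra. For
$f\in\bc[P]$ and $i\in I_0$,
\begin{equation}\label{bern}
fB_{s_i}-B_{s_i}(s_if)=\big(q_ic_{\alpha_i}(X)-1\big)(f-s_if).
\end{equation}

\begin{lem}\label{poly}
The map $f\mapsto f[0]$ is a bijection $\bc[P]\to L\otimes\bc$, and
$\phi_{w_0}(f[0])(ur)=f(w_0u)$.
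\end{lem}

\begin{proof}
For $w\in\tilde W$, the element $B_w[0]$ is a positive multiple of $[w(0)]$. Hence $[0]$
generates $L\otimes\bc$ and is an eigenvector of $B_w$ for $w\in W_0$. So the map is
surjective.

Let $\pc=(x,c)$, let the germ of $\om$ at $x$ be opposite $c$, and let $\pd=(y,d)$ be one of
the $r^{2\la}$ pointed chambers with $\delta(\pc,\pd)=t_\la$. By Lemma~\ref{shadow}, $d$ lies
in a sector at $x$ with germ $c$. That sector lies in an apartment with $\cs^x(\om)$. In this
apartment we see that $h(x,y;\om)=w_0\la$, and that the germ of $\om$ at $y$ is opposite $d$.
Since $r^{w_0\la}=r^{-\la}$, we obtain
$$\phi_{w_0}(X^\la l)=r^\la z^{w_0\la}\phi_{w_0}(l)=u^{w_0\la}\phi_{w_0}(l).$$
As $\phi_{w_0}([0])=1$, this gives the formula, and hence injectivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{det}]
Write $[\mu_w]=f_w[0]$. By Parkinson's theorem, $T\mapsto\chi_{ur}(T)$ is an isomorphism of
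$\AZ\otimes\bc$ onto $\bc[P]^{W_0}$. So by Lemma~\ref{poly} the $f_w$ form a basis of
$\bc[P]$ over $\bc[P]^{W_0}$. Now $P$ is the weight lattice of the reduced system $R_2^\vee$.
By Steinberg \cite{st}, for any such basis $\det(wf_{w'})$ is a unit of $\bc[P]$ times
$\prod_{\alpha\in R_2^+}(1-X^{\alpha^\vee})^{|W_0|/2}$.

Let $\pc$ and $\pe$ be opposite at $x$, and let $w\in W_0$. Among the $\pd$ with
$\delta(\pc,\pd)=w$, exactly one has $\delta(\pd,\pe)=w^{-1}w_0$, and the others are further
from $\pe$. Thus the maps $\phi_{w_0}\circ B_w$ are related to the maps $\phi_{w^{-1}w_0}$ by
a unitriangular matrix. Hence $\pm\Delta$ is the value at $X=w_0u$ of $\det(B_wf_{w'})$, where
the Hecke algebra acts on $\bc[P]$ through Lemma~\ref{poly}.

We have $B_{s_i}[0]=q_i[0]$ and $c_{\alpha_i}(X)+c_{\alpha_i}(X^{-1})=1+q_i^{-1}$. So by
(\ref{bern}), $B_{s_i}$ acts on $\bc[P]$ as
$$q_ic_{\alpha_i}(X^{-1})\,s_i+\big(q_ic_{\alpha_i}(X)-1\big).$$
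Therefore $B_w$ acts as a combination of the $w''\le w$ with rational function coefficients.
The coefficient of $w$ is $q_w\prod c_\alpha(X^{-1})$, the product being over the
$\alpha\in R_2^+$ with $w^{-1}\alpha<0$. Each $\alpha$ occurs for half of the elements of
$W_0$. So $\det(B_wf_{w'})$ is a nonzero constant times $c(X^{-1})^{|W_0|/2}\det(wf_{w'})$. At
$X=w_0u$ we have $c(X^{-1})=c(u)$, and (\ref{cfn}) gives
$$\Delta(z)=\kappa z^\gamma\,\bb(z)^{|W_0|/2}\qquad
\text{for some $\kappa\in\bc^\times$ and $\gamma\in P$.}$$

To find $\kappa$ we compare the terms on which $\hgt$ is largest. In $\bb$ this term is $1$.
Let $\pc=(o,c)$ and $\delta(\pc,\pc_0^o(\om))=w$, and let $\ca$ be an apartment containing $c$
and $\cs^o(\om)$. Identify $\ca$ with $\Sigma$ by $w^{-1}\rho_c$, so that $\cs^o(\om)=\cs_0$.
The retraction onto $\ca$ centred at this sector sends $v$ to $h(o,v;\om)$
\cite[Theorem~3.4]{p2}.

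Let $\tilde p\in c$ lie over the point $p$ of Proposition~\ref{localfree}, and let
$v\in O(c,\mu_{w'})$. The image of $[\tilde p,v]$ starts at $w^{-1}p$ with velocity
$w^{-1}(\mu_{w'}-p)$. By Lemma~\ref{path}(i),
$$\hgt\big(h(o,v;\om)\big)\le\hgt(w^{-1}p)+\|\mu_{w'}-p\| ,$$
with equality only if every velocity is dominant. Since $\mu_{w'}-p\in w'\cs_0$, equality
forces $w=w'$, and then $v\in\ca$ by Lemma~\ref{path}(ii). Conversely, if $w=w'$ then the
unique vertex of $O(c,\mu_w)$ in $\ca$ gives equality.

So the bound is attained only in the diagonal entries of the matrix defining $\Delta$, and in
each of them by a single monomial with coefficient $1$. The highest term of $\Delta$ therefore
has coefficient $1$, and $\kappa=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abr} P. Abramenko, \textit{Twin buildings and applications to $S$-arithmetic groups},
Lecture Notes in Math. 1641, Springer, 1996.

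\bibitem{bass} H. Bass, Big projective modules are free, \textit{Illinois J. Math.} 7 (1963),
24--31.

\bibitem{bo} J. Bella\"\i che and A. Otwinowska, Platitude du module universel pour $GL_3$ en
caract\'eristique non banale, \textit{Bull. Soc. Math. France} 131 (2003), 507--525.

\bibitem{gk} E. Gro\ss e-Kl\"onne, On the universal module of $p$-adic spherical Hecke
algebras, \textit{Amer. J. Math.} 136 (2014); we refer to arXiv:1408.3369.

\bibitem{kato} S. Kato, On eigenspaces of the Hecke algebra with respect to a good maximal
compact subgroup of a $p$-adic reductive group, \textit{Math. Ann.} 257 (1981), 1--7.

\bibitem{kato2} S. Kato, Irreducibility of principal series representations for Hecke algebras
of affine type, \textit{J. Fac. Sci. Univ. Tokyo} 28 (1982), 929--943.

\bibitem{koh} J. Kohlhaase, On supersingular representations of $p$-adic reductive groups,
manuscript.

\bibitem{laz} X. Lazarus, Thesis, Universit\'e Paris-Sud, 2000, Conjecture~1.0.5 (as reported
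in \cite{moss}).

\bibitem{lmm} A. Lubotzky, R. Meshulam and S. Mozes, Expansion of building-like complexes,
\textit{Groups Geom. Dyn.} 10 (2016), 155--175.

\bibitem{lus} G. Lusztig, Affine Hecke algebras and their graded version,
\textit{J. Amer. Math. Soc.} 2 (1989), 599--635.

\bibitem{mac} I. G. Macdonald, \textit{Affine Hecke algebras and orthogonal polynomials},
Cambridge University Press, 2003.

\bibitem{mz} A. M. Mantero and A. Zappa, Eigenfunctions of the Laplace operators for a building
of type $\tilde A_2$, \textit{J. Geom. Anal.} 10 (2000), 339--363.

\bibitem{ms} R. Meyer and M. Solleveld, Resolutions for representations of reductive $p$-adic
groups via their buildings, \textit{J. Reine Angew. Math.} 647 (2010), 115--150.

\bibitem{moss} G. Moss, The universal unramified module for $GL(n)$ and the Ihara conjecture,
arXiv:1909.02709.

\bibitem{p1} J. Parkinson, Buildings and Hecke algebras, \textit{J. Algebra} 297 (2006), 1--49.

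\bibitem{p2} J. Parkinson, Spherical harmonic analysis on affine buildings,
\textit{Math. Z.} 253 (2006), 571--606.

\bibitem{par} A. Parreau, Immeubles affines: construction par les normes et \'etude des
isom\'etries, \textit{Contemp. Math.} 262 (2000), 263--302.

\bibitem{quillen} D. Quillen, Projective modules over polynomial rings,
\textit{Invent. Math.} 36 (1976), 167--171.

\bibitem{st} R. Steinberg, On a theorem of Pittie, \textit{Topology} 14 (1975), 173--177.

\end{thebibliography}

\end{document}
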